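\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[$\Delta$-Springer varieties and spanning configurations]{$\Delta$-Springer varieties as deformation retracts of spanning configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

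\begin{document}

\begin{abstract}
The Pawlowski--Rhoades variety $X_{n,k}$ of spanning line configurations and the $\Delta$-Springer variety $Y_{n,(1^k),k}$ of Griffin--Levinson--Woo are two geometric models for the Delta Conjecture at $t=0$. Their cohomology rings are known to be isomorphic. We embed the second explicitly into the first as a $\mathrm U(k)$-equivariant deformation retract. More generally, we prove that every $\Delta$-Springer variety is a deformation retract of a Zariski open subset of a product of projective spaces, which parametrizes spanning configurations of points on a rational normal scroll. Both results extend from lines to subspaces. As applications, we present the integral equivariant cohomology rings and lift the symmetric group action from cohomology to the homotopy category.
\end{abstract}

\maketitle

\section{Introduction}

Haglund, Rhoades and Shimozono~\cite{HRS18} realized the $t=0$ case of the Delta Conjecture by means of the generalized coinvariant rings
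\[
R_{n,k}=\Z[x_1,\ldots,x_n]/\langle x_1^k,\ldots,x_n^k,e_{n-k+1},\ldots,e_n\rangle,\qquad 1\leq k\leq n.
\]
For $k=n$ this is the cohomology ring of the flag variety. For arbitrary $k$, Pawlowski and Rhoades~\cite{PR19} identified $R_{n,k}$ with the cohomology ring of the smooth variety
\[
X_{n,k}=\big\{(\ell_1,\ldots,\ell_n)\in(\PP^{k-1})^n\mid \ell_1+\cdots+\ell_n=\C^k\big\}
\]
of spanning line configurations. Rhoades~\cite{Rho21} later treated configurations of subspaces.

A second model comes from Springer theory. Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_s\geq0)$ be a partition of $k\leq n$. Griffin~\cite{Gri21} defined rings $R_{n,\lambda,s}$ which include both $R_{n,k}=R_{n,(1^k),k}$ and the cohomology rings of the Springer fibers of type A. Griffin, Levinson and Woo~\cite{GLW24} constructed projective varieties $Y_{n,\lambda,s}$, the $\Delta$-Springer varieties, with $H^*(Y_{n,\lambda,s})\cong R_{n,\lambda,s}$. These varieties are usually singular and reducible. For $n=k$ they are the Springer fibers.

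The resulting isomorphism $H^*(X_{n,k})\cong H^*(Y_{n,(1^k),k})$ is obtained by computing both sides. This leaves two questions. Is it induced by a homotopy equivalence? And does $X_{n,k}$ have a counterpart for every $\Delta$-Springer variety? To our knowledge, the first question goes back to~\cite{GLW24}, and neither has been answered. The survey~\cite{Rho22} and the recent work on equivariant cohomology~\cite{Cho26} treat the two varieties as separate models.

In this article we answer both questions affirmatively. For a line $\ell\subseteq\C^k$, let $q_\ell$ be the orthogonal projection onto $\ell^\perp$. Our first result (see Theorem~\ref{thm:explicit}) is the following.

\begin{introthm}\label{A}
There is an explicit $\mathrm U(k)$-equivariant homeomorphism
\[
Y_{n,(1^k),k}\cong\big\{(\ell_1,\ldots,\ell_n)\in(\PP^{k-1})^n\mid q_{\ell_n}\cdots q_{\ell_1}=0\big\}.
\]
The right-hand side is contained in $X_{n,k}$ and is a $\mathrm U(k)$-equivariant strong deformation retract of it.
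\end{introthm}

For a general partition, choose pairwise distinct complex numbers $z=(z_1,\ldots,z_n)$. Given lines $\ell_i=[v_{i1}:\cdots:v_{is}]$ in $\C^s$, form the $n\times k$ matrix whose $i$th row is
\[
\big(v_{i1},z_iv_{i1},\ldots,z_i^{\lambda_1-1}v_{i1}\ \big|\ \cdots\ \big|\ v_{is},z_iv_{is},\ldots,z_i^{\lambda_s-1}v_{is}\big).
\]
Let $X_{n,\lambda,s}(z)\subseteq(\PP^{s-1})^n$ be the open subset on which this matrix has rank $k$. When $\lambda_s\geq2$, it parametrizes the ways to choose one point on each of $n$ fixed fibers of a rational normal scroll so that the points span the ambient $\PP^{k-1}$. For $\lambda=(1^k)$ and $s=k$ it is $X_{n,k}$. In Section~\ref{sec:topology} we prove the following (see Theorem~\ref{thm:main}).

\begin{introthm}\label{B}
For all $n,\lambda,s$ and all pairwise distinct $z_1,\ldots,z_n$, the variety $Y_{n,\lambda,s}$ is homeomorphic to a strong deformation retract of $X_{n,\lambda,s}(z)$.
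\end{introthm}

In particular, every Springer fiber of type A has the homotopy type of the complement of a hyperplane section in a Segre variety. We prove Theorems~\ref{A} and~\ref{B} for subspaces of arbitrary dimensions, so they also cover the varieties of~\cite{Rho21} and the Spaltenstein varieties.

To prove Theorem~\ref{B}, we let the points $z_i$ collide. The product of projective spaces then degenerates to a convolution variety of the affine Grassmannian, which contains $Y_{n,\lambda,s}$. The spanning condition degenerates to the condition of flowing into $Y_{n,\lambda,s}$ under a $\C^*$-action. For Theorem~\ref{A}, we split the convolution variety into a product using a Hermitian form, and show that this splitting respects the spanning condition.

The closest earlier results concern $n=k$. For rectangular $\lambda$, our family is the one in Kamnitzer's work on knot homology~\cite[\S2.5]{Kam11}, where the central fiber is retracted by loop rotation and the cohomology of the fibers is shown to be constant. For other $\lambda$ with $n=k$, Theorem~\ref{B} is parallel to Slodowy's triviality theorem for the simultaneous resolution of a transverse slice~\cite{Slo80}; see~\cite{MV07} for the relation between slices and affine Grassmannians. The principle that a contracting $\C^*$-action makes a smooth family topologically trivial is taken from~\cite{Slo80}.

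The Hermitian splitting is the classical factorization of polynomial unitary loops~\cite{PS86}, in the form used by Cautis--Kamnitzer~\cite[\S2]{CK08}. Topological models in the case $s=2$ appear in~\cite{SW22} and~\cite{LVW24}. In particular, $Y_{n,(k),2}$ is an exotic Springer fiber~\cite[Proposition 4.2]{LVW24}, which Saunders--Wilbert~\cite{SW22} showed to be homotopy equivalent to a skeleton of $(\PP^1)^n$.

Since $X_{n,\lambda,s}(z)$ is the complement of a degeneracy locus, its cohomology can be computed by intersection theory. Let $T=(\C^*)^s$. For $S\subseteq\{1,\ldots,n\}$, let $\lambda^S$ be obtained from $\lambda$ by deleting the first $n-|S|$ columns. We write $[\,\cdot\,]_d$ for the homogeneous part of degree $d$. The next result is the case of lines in Theorem~\ref{thm:ring}.

\begin{introthm}\label{C}
The ring $H^*_T(Y_{n,\lambda,s},\Z)\cong H^*_T(X_{n,\lambda,s}(z),\Z)$ is the quotient of $\Z[x_1,\ldots,x_n,u_1,\ldots,u_s]$ by the elements $\prod_{a}(x_i-u_a)$, $1\leq i\leq n$, and
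\[
\left[\frac{\prod_{i\in S}(1+x_i)}{\prod_{a}(1+u_a)^{\lambda^S_a}}\right]_d,\qquad S\subseteq\{1,\ldots,n\},\quad d>|S|-|\lambda^S|.
\]
\end{introthm}

Setting $u_a=0$ gives the presentation of~\cite{GLW24}, which our proof does not use. A presentation of $H_T^*(Y_{n,\lambda,s},\mathbb Q)$ was found by Chou~\cite{Cho26}; see~\cite{CMR24} for $X_{n,k}$. Theorem~\ref{thm:ring} holds over $\Z$ and for subspaces, so it also covers the rings computed in~\cite{Rho21} and~\cite{BO11}.

Finally, permuting the points $z_i$ gives an action of the symmetric group on $Y_{n,\lambda,s}$ up to homotopy (see Proposition~\ref{prop:action}). It lifts the action on cohomology studied in~\cite{GLW24} and~\cite{GG24}. For general $\lambda$, the embedding in Theorem~\ref{B} is constructed by parallel transport, and we do not know a closed formula for it.

\section{$\Delta$-Springer varieties and spanning configurations}

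In this section we define both families of varieties for arbitrary dimension vectors.

Let $E=\C^s$, with orthonormal basis $\varepsilon_1,\ldots,\varepsilon_s$. Fix a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_s\geq0)$ of $k$ and a composition $\alpha=(\alpha_1,\ldots,\alpha_r)$ of $n\geq k$ with $1\leq\alpha_i\leq s$. Let $K_\lambda\subseteq \mathrm U(s)$ be the centralizer of $\diag(\lambda_1,\ldots,\lambda_s)$. It contains the compact form of the diagonal torus $T$. Cohomology is taken with integer coefficients.

\subsection{$\Delta$-Springer varieties}

Let $\V$ be the space of $E$-valued rational functions of $t$ which vanish at infinity. We expand $f\in\V$ at infinity as $f=\sum_{j\geq1}f_jt^{-j}$ and set $Nf=tf-f_1$. Under $\V\cong E(t)/E[t]$, the operator $N$ is multiplication by $t$. Hence
\begin{equation}\label{eq:ker}
N-c\ \text{ is surjective and }\ \ker(N-c)=(t-c)^{-1}E\qquad(c\in\C).
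\end{equation}
Put $D_\lambda=\spn\{t^{-j}\varepsilon_a\mid 1\leq j\leq\lambda_a\}$.

\begin{defi}
Let $Y_{\alpha,\lambda}$ be the variety of flags $0=F_0\subseteq F_1\subseteq\cdots\subseteq F_r\subseteq\V$ such that
\[
\dim F_i/F_{i-1}=\alpha_i,\qquad NF_i\subseteq F_{i-1},\qquad D_\lambda\subseteq F_r .
\]
It is closed in a partial flag variety of the finite-dimensional space $\ker N^r$.
\end{defi}

\begin{lem}
For $\alpha=(1^n)$, the variety $Y_{\alpha,\lambda}$ is the $\Delta$-Springer variety $Y_{n,\lambda,s}$.
\end{lem}

\begin{proof}
Let $\Lambda_a=\lambda_a+n-k$. In~\cite{GLW24}, one takes a nilpotent operator $N_\Lambda$ of Jordan type $\Lambda$ and defines $Y_{n,\lambda,s}$ by the conditions $\dim F_i=i$, $N_\Lambda F_i\subseteq F_{i-1}$ and $\operatorname{im}N_\Lambda^{n-k}\subseteq F_n$. We may take $N_\Lambda=N|_{D_\Lambda}$, and then $\operatorname{im}N_\Lambda^{n-k}=D_\lambda$. It remains to see that every flag in $Y_{\alpha,\lambda}$ lies in $D_\Lambda$. This holds because $N$ is nilpotent on the $(n-k)$-dimensional space $F_n/D_\lambda$, and the preimage of $D_\lambda$ under $N^{n-k}$ is $D_\Lambda$.
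\end{proof}

For $n=k$ and arbitrary $\alpha$, the variety $Y_{\alpha,\lambda}$ is a Spaltenstein variety.

\subsection{Spanning configurations on scrolls}

Let $\Gr_\alpha=\prod_{i=1}^r\Gr(\alpha_i,E)$, with tautological subbundles $\cW_1,\ldots,\cW_r$. For $c\in\C$, define
\[
\nu_c\colon E\to D_\lambda,\qquad \varepsilon_a\mapsto\sum_{j=1}^{\lambda_a}c^{j-1}t^{-j}\varepsilon_a.
\]
We call $z\in\C^r$ {\it regular} if its coordinates are pairwise distinct.

\begin{defi}
For regular $z$, the {\it spanning configuration space} is the open subvariety
\[
X_{\alpha,\lambda}(z)=\big\{(W_1,\ldots,W_r)\in\Gr_\alpha\mid \nu_{z_1}(W_1)+\cdots+\nu_{z_r}(W_r)=D_\lambda\big\}.
\]
\end{defi}

The group $K_\lambda$ acts on $X_{\alpha,\lambda}(z)$ and on $Y_{\alpha,\lambda}$. For $\alpha=(1^n)$ we recover $X_{n,\lambda,s}(z)$. If $\lambda=(1^k,0^{s-k})$, the condition says that $W_1+\cdots+W_r$ projects onto the first $k$ coordinates. It is then independent of $z$, and we write $X_{\alpha,\lambda}$.

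\begin{ex}
Let $n=3$, $s=2$ and $\lambda=(2,1)$, and write $\ell_i=[a_i:b_i]$. Then $X_{3,\lambda,2}(z)$ is the complement in $(\PP^1)^3$ of the surface
\[
(z_2-z_3)b_1a_2a_3+(z_3-z_1)a_1b_2a_3+(z_1-z_2)a_1a_2b_3=0 .
\]
The corresponding Springer fiber consists of two projective lines meeting in a point.
\end{ex}

\section{A degeneration and a $\C^*$-action}\label{sec:family}

We now place $X_{\alpha,\lambda}(z)$ and $Y_{\alpha,\lambda}$ in one smooth family. This family is not proper, so we also construct a function which controls it at infinity (see Proposition~\ref{prop:Phi}).

\subsection{The family}

Consider the global convolution variety
\[
\cY=\big\{(z,F_\bullet)\ \big|\ z\in\C^r,\ 0=F_0\subseteq\cdots\subseteq F_r\subseteq\V,\ \dim F_i/F_{i-1}=\alpha_i,\ (N-z_i)F_i\subseteq F_{i-1}\big\},
\]
with projection $\pi\colon\cY\to\C^r$ and fibers $\cY_z$. Each $F_i$ is $N$-stable and lies in
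\[
\V_z=\ker\prod_{i=1}^r(N-z_i)=\Big\{\frac{g(t)}{\prod_i(t-z_i)}\ \Big|\ g\in E[t],\ \deg g<r\Big\}.
\]
The spaces $\V_z$ form a trivial vector bundle over $\C^r$, and $\cY$ is closed in an associated bundle of partial flag varieties.

\begin{lem}\label{lem:family}
The morphism $\pi$ is smooth and projective. For regular $z$ there is an isomorphism
\[
\Gr_\alpha\xrightarrow{\cong}\cY_z,\qquad F_i=\bigoplus_{j\leq i}(t-z_j)^{-1}W_j .
\]
It identifies $\cW_i$ with the bundle with fibers $F_i/F_{i-1}$.
\end{lem}

\begin{proof}
Given $z$ and $F_1,\ldots,F_{i-1}$, choosing $F_i$ amounts to choosing an $\alpha_i$-dimensional subspace of $(N-z_i)^{-1}F_{i-1}/F_{i-1}$. The preimage lies in $\V_z$, and the quotient has constant dimension $s$ by~\eqref{eq:ker}. Thus $\cY$ is an iterated Grassmann bundle over $\C^r$.

For regular $z$, the operator $N$ is diagonalizable on $\V_z$, with eigenspaces $(t-z_j)^{-1}E$. Decomposing the $F_i$ into eigenspaces gives the inverse of the stated map.
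\end{proof}

Fix $m\geq\max(r,\lambda_1)$ and let $H_m=\spn\{t^{-j}\varepsilon_a\mid 1\leq j\leq m\}$, with these monomials as orthonormal basis. Write $D=D_\lambda$ and $H_m=D\oplus D'$, where $D'=D^\perp$. A nonzero element of $\V_z$ vanishes to order at most $r$ at infinity. So truncating the expansion at infinity gives an injection $\V_z\to H_m$. For $y=(z,F_\bullet)\in\cY$, let $\overline F(y)\subseteq H_m$ be the image of $F_r$. This defines a morphism $\overline F\colon\cY\to\Gr(n,H_m)$.

\begin{defi}
Let $\cU\subseteq\cY$ be the open subset where $\overline F(y)+D'=H_m$, and let $\cU_z=\cU\cap\cY_z$.
\end{defi}

Since $(t-c)^{-1}=\sum_{j\geq1}c^{j-1}t^{-j}$, the $D$-component of $(t-c)^{-1}v$ is $\nu_c(v)$. Therefore
\begin{equation}\label{eq:fibers}
\cU_z=X_{\alpha,\lambda}(z)\quad\text{for regular }z,\qquad Y_{\alpha,\lambda}=\{y\in\cY_0\mid D\subseteq\overline F(y)\}\subseteq\cU_0 .
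\end{equation}

\subsection{An exhaustion function}

Let $u\in\C^*$ act on $\V$ by
\[
(u\cdot f)(t)=\diag(u^{-\lambda_1},\ldots,u^{-\lambda_s})\,f(t/u).
\]
Then $(N-uc)(u\cdot f)$ is a nonzero scalar multiple of $u\cdot((N-c)f)$. Hence $u\cdot(z,F_\bullet)=(uz,u\cdot F_\bullet)$ defines an action on $\cY$, which commutes with $T$ and $K_\lambda$. The morphism $\overline F$ is equivariant, where $t^{-j}\varepsilon_a$ has weight $j-\lambda_a$. In particular, $\cU$ is invariant, and
\begin{equation}\label{eq:weights}
\text{the weights on $D$ are at most $0$, while those on $D'$ are at least $1$.}
\end{equation}

For $y\in\cY$, let $\mathcal A(y)$ be the set of $A\in\Hom(D,D')$ whose graph lies in $\overline F(y)$. It is nonempty exactly when $y\in\cU$. Using the Hilbert--Schmidt norm, define
\[
\Phi\colon\cU\to[0,\infty),\qquad \Phi(y)=\min_{A\in\mathcal A(y)}\|A\|^2 .
\]

\begin{prop}\label{prop:Phi}
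The function $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] It is real analytic and $K_\lambda$-invariant. Its zero set is $\C^*$-invariant and meets $\cU_0$ in $Y_{\alpha,\lambda}$.
\item[(b)] For every $c\geq0$, the set $\{\Phi\leq c\}$ is proper over $\C^r$.
\item[(c)] For real $u\geq1$ we have $\Phi(u\cdot y)\geq u^2\Phi(y)$. In particular, the vector field $\xi(y)=\frac{d}{du}\big|_{u=1}u\cdot y$ satisfies $d\Phi(\xi)\geq2\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\mathcal A(y)$ is a fiber of the linear map $\Hom(D,D')\to\Hom(D,H_m/\overline F(y))$, which is surjective on $\cU$. In a local trivialization, $\mathcal A(y)$ is therefore the solution set of a system $LA=b$, where $L$ is surjective and $L,b$ are algebraic in $y$. The solution of least norm is $L^*(LL^*)^{-1}b$, which is real analytic in $y$. The group $K_\lambda$ acts unitarily on $D$ and $D'$, and $\Phi(y)=0$ if and only if $D\subseteq\overline F(y)$. This proves (a).

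The pairs $(y,A)$ with $A\in\mathcal A(y)$ and $\|A\|^2\leq c$ form a closed subset of the product of $\cY$ with a compact ball. Its projection $\{\Phi\leq c\}$ is closed in $\cY$, so (b) follows from Lemma~\ref{lem:family}.

Finally, $\mathcal A(u\cdot y)$ is obtained from $\mathcal A(y)$ by conjugating with the action of $u$. By~\eqref{eq:weights}, this multiplies each matrix entry by $u^w$ for some integer $w\geq1$. This proves (c).
\end{proof}

\section{Topology of $\Delta$-Springer varieties}\label{sec:topology}

In this section we prove Theorem~\ref{B}, and then make the embedding explicit when $\lambda$ is a single column.

\subsection{The homotopy type}

\begin{thm}\label{thm:main}
For every regular $z\in\C^r$ there is a $K_\lambda$-equivariant diffeomorphism $\cU_0\cong X_{\alpha,\lambda}(z)$. It maps $Y_{\alpha,\lambda}$ onto a $K_\lambda$-equivariant strong deformation retract of $X_{\alpha,\lambda}(z)$. The induced isomorphism in equivariant cohomology identifies the Chern classes of $\cW_i$ with those of $F_i/F_{i-1}$.
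\end{thm}

We first treat the central fiber and then compare it with the others.

\begin{prop}\label{prop:retract}
The variety $Y_{\alpha,\lambda}$ is a $K_\lambda$-equivariant strong deformation retract of $\cU_0$.
\end{prop}

\begin{proof}
Restrict $\Phi$ to $\cU_0$. It is proper, with zero set $Y_{\alpha,\lambda}$. Since $\xi$ is tangent to $\cU_0$, Proposition~\ref{prop:Phi}(c) shows that there are no other critical points. We now apply \L ojasiewicz's argument~\cite{Loj63}.

Choose a $K_\lambda$-invariant Riemannian metric, and let $\psi_\tau$ be the flow of $-\nabla\Phi$. By properness it exists for all $\tau\geq0$. It is equivariant and fixes $Y_{\alpha,\lambda}$ pointwise. For $\delta>0$, the function $|\nabla\Phi|$ is bounded away from zero on $\{\delta\leq\Phi\leq c\}$. Hence $\Phi\circ\psi_\tau\to0$ uniformly on each sublevel set.

The \L ojasiewicz inequality states that near each zero of a real analytic function $\Phi$ one has $|\nabla\Phi|\geq \gamma|\Phi|^\theta$ for some $\gamma>0$ and $0<\theta<1$. By compactness, a single such inequality holds on $\{\Phi\leq\delta\}$ for some $\delta>0$. Along a nonconstant flow line in this set,
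\[
-\frac{d}{d\tau}\Phi^{1-\theta}=(1-\theta)\Phi^{-\theta}|\nabla\Phi|^2\geq \gamma(1-\theta)|\nabla\Phi| .
\]
So the length of the flow line after time $\tau$ is at most a constant times $\Phi(\psi_\tau(y))^{1-\theta}$. Thus $\psi_\tau$ converges, uniformly on sublevel sets, to a map $\psi_\infty\colon\cU_0\to Y_{\alpha,\lambda}$. The family $(\psi_\tau)_{\tau\in[0,\infty]}$ is the required deformation retraction.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $B\subseteq\C^r$ be an open ball centered at $0$. There is a $K_\lambda$-equivariant diffeomorphism $\Theta\colon B\times\cU_0\to\cU\cap\pi^{-1}(B)$ over $B$ which is the identity over $0$.
\end{prop}

\begin{proof}
Conjugating by the $\C^*$-action rescales $B$, so it suffices to treat one ball.

Let $\Sigma=\Phi^{-1}(1)$. By Proposition~\ref{prop:Phi}, this is a smooth real hypersurface in $\cU$, transverse to $\xi$ and proper over $\C^r$. Along $\cU_0$ we have $d\pi(\xi)=0$. Since $\pi$ is a submersion, so is $\pi|_\Sigma$ at all points over $0$. The set of critical values of the proper map $\pi|_\Sigma$ is closed. We can therefore choose $B$ so that $\pi|_\Sigma$ is a submersion over $B$. Then
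\begin{equation}\label{eq:subm}
\pi|_{u\cdot\Sigma}\ \text{ is a submersion over }uB\supseteq B\ \text{ for all real }u\geq1.
\end{equation}

Suppose that $\Phi(y)>0$. By Proposition~\ref{prop:Phi}(a) and (c), the function $u\mapsto\Phi(u\cdot y)$ increases from $0$ to $\infty$ on $(0,\infty)$, with positive derivative. So there is a unique $\kappa(y)>0$ with $y\in\kappa(y)\cdot\Sigma$. The function $\kappa$ is smooth and $K_\lambda$-invariant on $\{\Phi>0\}$. Extend it by zero on $\{\Phi=0\}$. For $u>0$, the set $\{\kappa<u\}=u\cdot\{\Phi<1\}$ is open, and $\{\kappa\leq u\}=u\cdot\{\Phi\leq1\}$ is proper over $\C^r$.

We now work over $B$. By~\eqref{eq:subm}, on $\{\kappa>1\}$ there is a smooth right inverse of $d\pi$ with values in $\ker d\kappa$. Patch it with an arbitrary right inverse on $\{\kappa<2\}$ using a partition of unity, and average over $K_\lambda$. We obtain an invariant connection whose horizontal spaces lie in $\ker d\kappa$ wherever $\kappa\geq2$.

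A horizontal path starting in $\{\kappa\leq u\}$, where $u\geq2$, stays in this set. Since the set is proper over the base, every smooth path in $B$ has a horizontal lift with any given starting point. Parallel transport along the segments from $0$ defines $\Theta$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Choose $B$ containing $z$. By~\eqref{eq:fibers} and Proposition~\ref{prop:trivial}, the map $\Theta_z=\Theta(z,-)$ is an equivariant diffeomorphism $\cU_0\to X_{\alpha,\lambda}(z)$. Proposition~\ref{prop:retract} gives the retraction. As a map into $\cU$, the diffeomorphism $\Theta_z$ is equivariantly homotopic to the inclusion of $\cU_0$. The bundles $F_i/F_{i-1}$ are defined on all of $\cU$, so the last assertion follows from Lemma~\ref{lem:family}.
\end{proof}

\begin{rem}
Permuting $\alpha$ and $z$ simultaneously does not change $X_{\alpha,\lambda}(z)$ up to isomorphism. Hence the equivariant homotopy type of $Y_{\alpha,\lambda}$ is independent of the order of the parts of $\alpha$.
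\end{rem}

\subsection{An explicit embedding}

Equip $H=E[t,t^{-1}]$ with the Hermitian form for which the monomials $t^j\varepsilon_a$ are orthonormal. Let $H_+=E[t]$, and let $C\colon H\to E$ be evaluation at $t=1$. For a subspace $W\subseteq E$, let $p_W$ and $q_W$ be the orthogonal projections onto $W$ and $W^\perp$, and set
\[
b_W=t^{-1}p_W+q_W .
\]
This is a unitary operator on $H$ commuting with $t$. Its inverse is $tp_W+q_W$, and
\begin{equation}\label{eq:b}
Cb_W=C,\qquad b_WH_+=H_+\oplus t^{-1}W .
\end{equation}
Part (a) of the next lemma is known (see~\cite{PS86}, and~\cite[Theorem 2.1]{CK08} for $s=2$). We include a proof because we need the formula for the inverse.

\begin{lem}\label{lem:split}
The following statements hold.
\begin{enumerate}
\item[(a)] The assignment $W_i=C(F_i\cap F_{i-1}^\perp)$ defines a $\mathrm U(s)$-equivariant diffeomorphism $\phi\colon\cY_0\to\Gr_\alpha$. Its inverse is determined by $F_i\oplus H_+=b_{W_1}\cdots b_{W_i}H_+$.
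\item[(b)] If $\phi(F_\bullet)=(W_1,\ldots,W_r)$, then $W_1+\cdots+W_r=\{f_1\mid f\in F_r\}$, where $f_1$ is the coefficient of $t^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L_i=F_i\oplus H_+$. The points of $\cY_0$ correspond to the chains of subspaces of $H$ with $L_0=H_+$, $L_{i-1}\subseteq L_i\subseteq t^{-1}L_{i-1}$ and $\dim L_i/L_{i-1}=\alpha_i$.

Suppose inductively that $L_{i-1}=g_{i-1}H_+$, where $g_{i-1}=b_{W_1}\cdots b_{W_{i-1}}$. The possible $L_i$ are then the spaces $g_{i-1}(H_+\oplus t^{-1}W_i)=g_{i-1}b_{W_i}H_+$, each for a unique $W_i\in\Gr(\alpha_i,E)$. This gives a bijection $\Gr_\alpha\to\cY_0$. Since $g_{i-1}$ is unitary,
\begin{equation}\label{eq:complement}
F_i\cap F_{i-1}^\perp=L_i\cap L_{i-1}^\perp=g_{i-1}(t^{-1}W_i).
\end{equation}
In particular, the bijection is smooth. By~\eqref{eq:b}, the map $C$ sends~\eqref{eq:complement} isomorphically onto $W_i$. So the inverse bijection is $\phi$, and it is smooth as well. All these constructions commute with $\mathrm U(s)$.

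For (b), let $E'=\{f_1\mid f\in F_r\}$ and $E''=W_1+\cdots+W_r$. Since $F_r$ is $N$-stable and $f_j=(N^{j-1}f)_1$, the space $E'$ contains all coefficients of all elements of $F_r$. Hence $E''=C(F_r)\subseteq E'$. Conversely, every $b_{W_i}=1+(t^{-1}-1)p_{W_i}$ preserves $E''[t,t^{-1}]$. By~\eqref{eq:complement} we get $F_r\subseteq E''[t,t^{-1}]$, so $E'\subseteq E''$.
\end{proof}

\begin{thm}\label{thm:explicit}
Let $\lambda=(1^k,0^{s-k})$. Then $\phi$ restricts to a diffeomorphism $\cU_0\to X_{\alpha,\lambda}$. It maps $Y_{\alpha,\lambda}$ homeomorphically onto
\[
\big\{(W_1,\ldots,W_r)\in\Gr_\alpha\mid q_{W_r}\cdots q_{W_1}\varepsilon_a=0\text{ for }1\leq a\leq k\big\},
\]
and this set is a $\mathrm U(k)\times\mathrm U(s-k)$-equivariant strong deformation retract of $X_{\alpha,\lambda}$.
\end{thm}

\begin{proof}
Here $D=\spn(t^{-1}\varepsilon_1,\ldots,t^{-1}\varepsilon_k)$. So $F_\bullet\in\cU_0$ if and only if $\{f_1\mid f\in F_r\}$ projects onto the first $k$ coordinates. By Lemma~\ref{lem:split}(b), this means that $\phi(F_\bullet)\in X_{\alpha,\lambda}$.

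With $g_r=b_{W_1}\cdots b_{W_r}$, we have $t^{-1}\varepsilon_a\in F_r$ if and only if $g_r^{-1}\varepsilon_a\in tH_+$. The matrix
\[
g_r^{-1}=(tp_{W_r}+q_{W_r})\cdots(tp_{W_1}+q_{W_1})
\]
is a polynomial in $t$ with constant term $q_{W_r}\cdots q_{W_1}$. This identifies $\phi(Y_{\alpha,\lambda})$. The last claim is Proposition~\ref{prop:retract}.
\end{proof}

Theorem~\ref{A} is the case $s=k$, $\alpha=(1^n)$. Note that $C$ identifies the bundle $F_i/F_{i-1}$ with $\phi^*\cW_i$. Thus the embedding induces the isomorphism between the presentations of~\cite{PR19} and~\cite{GLW24} which sends $x_i$ to $x_i$.

\begin{ex}
Let $k=2$ and identify $\PP^1$ with the sphere $\mathbb S^2$, so that orthogonal lines are antipodal points. Then $X_{n,2}$ is the complement of the small diagonal in $(\mathbb S^2)^n$. A product of orthogonal projections of rank one vanishes exactly when two consecutive images are orthogonal. Hence $X_{n,2}$ deformation retracts onto
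\[
Y_{n,(1,1),2}\cong\bigcup_{i=1}^{n-1}\big\{(w_1,\ldots,w_n)\in(\mathbb S^2)^n\mid w_{i+1}=-w_i\big\}.
\]
\end{ex}

\begin{rem}
For $k\geq2$, no algebraic morphism $Y_{n,(1^k),k}\to X_{n,k}$ pulls each $x_i$ back to $x_i$. Indeed, take a flag with $F_2\subseteq\ker N$ and vary only $F_1$. On the resulting projective line, $x_2=c_1((F_2/F_1)^*)$ has degree $-1$. On $X_{n,k}$, the class $x_2$ comes from the globally generated bundle $\cW_2^*$.
\end{rem}

\section{The cohomology ring and an action of the symmetric group}

We now use the smooth model to compute the equivariant cohomology of $Y_{\alpha,\lambda}$. An affine paving reduces the computation to Chow groups, where the relations come from the complement of $X_{\alpha,\lambda}(z)$. Throughout this section, $z$ is regular and $X=X_{\alpha,\lambda}(z)$.

\subsection{An affine paving}

\begin{lem}\label{lem:paving}
The variety $X$ has an affine paving. Its cells are indexed by the sequences $(A_1,\ldots,A_r)$ of subsets of $\{1,\ldots,s\}$ such that $|A_i|=\alpha_i$ and each $a$ lies in at least $\lambda_a$ of the $A_i$.
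\end{lem}

\begin{proof}
Consider the action $u\star f=\diag(u^{-1},\ldots,u^{-s})(u^s\cdot f)$. The weights $s(j-\lambda_a)-a$ of the monomials $t^{-j}\varepsilon_a$ are pairwise distinct, negative on $D$ and nonnegative on $D'$. The fixed points in $\cY$ are therefore the flags in $\cY_0$ spanned by monomials. Such a flag is determined by the sets $A_i$ of indices $a$ for which a new monomial $t^{-j}\varepsilon_a$ is added at step $i$, and any sets with $|A_i|=\alpha_i$ occur.

Since $\pi$ is proper, every $y\in\cY$ has a limit $y_0$ as $u\to0$. The space $\overline F(y_0)$ is spanned by the lowest weight monomials of the elements of $\overline F(y)$. The number of these monomials in $D$ is the rank of the projection $\overline F(y)\to D$. Hence $y\in\cU$ if and only if $D\subseteq\overline F(y_0)$, which is the stated condition on the $A_i$.

We apply the theorem of Bia\l ynicki-Birula~\cite{BB73},~\cite{BB76} to a smooth equivariant projective completion of $\cY$. It shows that the attracting sets $\mathcal C$ of the fixed points $y_0$ form an affine paving of $\cY$, and that $\mathcal C$ is equivariantly isomorphic to the positive weight part of $T_{y_0}\cY$. The map $\pi$ is a submersion and the weights on $\C^r$ are positive. So the homogeneous functions $z_1,\ldots,z_r$ on $\mathcal C$ have independent differentials at $y_0$. By the graded Nakayama lemma, they extend to a system of coordinates on $\mathcal C$. Every fiber of $\pi|_{\mathcal C}$ is therefore an affine space, and the fibers over $z$ of the cells in $\cU$ pave $X$.
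\end{proof}

\subsection{Generators and relations}

Let $u_a=c_1^T(\C\varepsilon_a^*)$. For $S\subseteq\{1,\ldots,r\}$, set
\[
\alpha(S)=\sum_{i\in S}\alpha_i,\qquad \cW_S=\bigoplus_{i\in S}\cW_i,\qquad \lambda^S_a=\max(\lambda_a-r+|S|,0).
\]

\begin{thm}\label{thm:ring}
Restriction identifies $H_T^*(X)\cong H^*_T(Y_{\alpha,\lambda})$ with the quotient of $H_T^*(\Gr_\alpha)$ by the ideal generated by
\begin{equation}\label{eq:relations}
\left[\frac{c^T(\cW_S^*)}{\prod_a(1+u_a)^{\lambda_a^S}}\right]_d,\qquad S\subseteq\{1,\ldots,r\},\quad d>\alpha(S)-|\lambda^S|,
\end{equation}
where $[\,\cdot\,]_d$ is the component in $H_T^{2d}$.
\end{thm}

The proof adapts the method of Pragacz~\cite{Pra88} for finding the classes supported on a degeneracy locus.

\begin{proof}
Equivariant cohomology for $T$ agrees with that for its compact form. So Theorem~\ref{thm:main} gives $H_T^*(X)\cong H_T^*(Y_{\alpha,\lambda})$.

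For a smooth variety with an affine paving, the cycle map from the Chow ring to cohomology is an isomorphism~\cite[Example 19.1.11]{Ful98}. Equivariant Chow groups~\cite{EG98} and equivariant cohomology are computed on the associated bundles over $(\PP^M)^s$, for large $M$. These bundles are trivial over the standard cells, so they are paved if their fiber is. By Lemma~\ref{lem:paving}, we may therefore work with $A_T^*(X)$ and $A_T^*(\Gr_\alpha)$. With $Z=\Gr_\alpha\setminus X$, there is an exact sequence
\[
A_*^T(Z)\longrightarrow A_T^*(\Gr_\alpha)\longrightarrow A_T^*(X)\longrightarrow0,
\]
and we have to determine the image of the first map.

\smallskip
{\it Step 1: an incidence variety.} Identify $D^*$ with $P=\spn\{t^j\varepsilon_a^*\mid 0\leq j<\lambda_a\}\subseteq E^*[t]$, so that the transpose of $\nu_c$ is evaluation at $c$. Then $Z$ is the image of
\[
\widetilde Z=\big\{([f],W_\bullet)\in\PP(P)\times\Gr_\alpha\mid f(z_i)|_{W_i}=0\text{ for all }i\big\}.
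\]
Over any scheme-theoretic point of $Z$, the fiber is a nonempty projective space and so has a rational point. Every subvariety of $Z$ is thus the birational image of a subvariety of $\widetilde Z$. The same holds for the associated bundles over $(\PP^M)^s$. Hence $A_*^T(\widetilde Z)\to A_*^T(Z)$ is surjective.

\smallskip
{\it Step 2: generators for $A^T_*(\widetilde Z)$.} Let
\[
P_S=\{f\in P\mid f(z_i)=0\text{ for all }i\notin S\}.
\]
Since $z$ is regular, these are the elements divisible by $\prod_{i\notin S}(t-z_i)$. So $\dim P_S=|\lambda^S|$ and $c^T(P_S)=\prod_a(1+u_a)^{\lambda_a^S}$.

The part $\widetilde Z_S$ of $\widetilde Z$ over $\PP(P_S)$ is the zero locus of the evaluation section of $\mathcal O(1)\otimes\cW_S^*$ on $\PP(P_S)\times\Gr_\alpha$. Let $\zeta_S\in A_*^T(\widetilde Z_S)$ be its localized top Chern class~\cite[\S14.1]{Ful98}. This class pushes forward to the top Chern class of the bundle. It restricts to the fundamental class of the zero locus on any open set where the section is transverse.

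Let $O_S\subseteq\PP(P_S)$ be the open set where $f(z_i)\neq0$ for all $i\in S$, and let $\widetilde Z_S^\circ$ be the part of $\widetilde Z$ over it. There the section is transverse, and $\widetilde Z_S^\circ\to O_S$ is a fiber product of Grassmann bundles, with possibly empty fiber
\[
\prod_{i\in S}\Gr(\alpha_i,\ker f(z_i))\times\prod_{i\notin S}\Gr(\alpha_i,E).
\]
As $O_S$ is open in a projective space, $A_T^*(O_S)$ is generated by the $u_a$ and $h=c_1^T(\mathcal O(1))$. The Chow ring of a Grassmann bundle is generated over that of its base by the Chern classes of the tautological subbundle~\cite[\S14.6]{Ful98}. Thus the restriction of $\zeta_S$ generates $A_*^T(\widetilde Z_S^\circ)$ as a module over $A_T^*(\Gr_\alpha)[h]$.

The sets $\widetilde Z_S^\circ$ partition $\widetilde Z$, and $\widetilde Z_S=\bigsqcup_{S'\subseteq S}\widetilde Z_{S'}^\circ$ is closed. Order the subsets $S$ by cardinality and apply the localization sequence repeatedly. We find that the classes $\zeta_S$ generate $A_*^T(\widetilde Z)$ over $A_T^*(\Gr_\alpha)[h]$.

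\smallskip
{\it Step 3: pushing forward.} It follows that the image of $A_*^T(Z)$ is the ideal generated by the pushforwards of $h^j\zeta_S$, where $j\geq0$ and $p=|\lambda^S|\geq1$. The projection $\mathrm{pr}\colon\PP(P_S)\times\Gr_\alpha\to\Gr_\alpha$ satisfies $\mathrm{pr}_*h^{p-1+i}=[c^T(P_S)^{-1}]_i$. Therefore these pushforwards are
\[
\mathrm{pr}_*\sum_{l=0}^{\alpha(S)} c_l^T(\cW_S^*)\,h^{\alpha(S)-l+j}=\left[\frac{c^T(\cW_S^*)}{c^T(P_S)}\right]_{\alpha(S)-p+1+j}.
\]
These are the classes~\eqref{eq:relations} with $|\lambda^S|\geq1$. Those with $|\lambda^S|=0$ vanish, because $\cW_S$ has rank $\alpha(S)$.
\end{proof}

For $\alpha=(1^n)$ and $x_i=c_1^T(\cW_i^*)$ we have $H_T^*(\Gr_\alpha)=\Z[x,u]/\langle\prod_a(x_i-u_a)\rangle$, which gives Theorem~\ref{C}. The same proof without the torus computes ordinary cohomology, with $u_a=0$ in~\eqref{eq:relations}. For lines, the relations then become $x_i^s$ and $e_d(x_i:i\in S)$ for $d>|S|-|\lambda^S|$. These are the defining relations of $R_{n,\lambda,s}$.

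\subsection{Symmetric group action}

\begin{prop}\label{prop:action}
There is a homomorphism from $S_n$ to the group of homotopy classes of $K_\lambda$-equivariant self-equivalences of $Y_{n,\lambda,s}$ which induces the permutation action on $x_1,\ldots,x_n$ in equivariant cohomology. If $\lambda$ is a single column or a single row, then $S_n$ acts on $X_{n,\lambda,s}(z)$ by permuting the lines, and this action induces the homomorphism.
\end{prop}

\begin{proof}
Let $\alpha=(1^n)$ and fix $\Theta$ as in Proposition~\ref{prop:trivial}, with $z\in B$. Permuting the pairs $(z_i,\ell_i)$ gives isomorphisms $\sigma\colon\cU_z\to\cU_{\sigma z}$ for $\sigma\in S_n$. Define
\[
\theta_{\sigma,z}=\Theta_{\sigma z}^{-1}\circ\sigma\circ\Theta_z\colon\cU_0\to\cU_0 .
\]
The regular points of $B$ form a path-connected set, so the equivariant isotopy class of $\theta_{\sigma,z}$ is independent of $z$. The identity $\theta_{\sigma',\sigma z}\circ\theta_{\sigma,z}=\theta_{\sigma'\sigma,z}$ shows that these classes define a homomorphism. We transfer it to $Y_{n,\lambda,s}$ by Proposition~\ref{prop:retract}. It permutes the $x_i$, because $\sigma$ does and each $\Theta_z$ preserves them.

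If $\lambda$ is a column, we have seen that $X_{n,\lambda,s}(z)$ is independent of $z$. If $\lambda=(k)$, the Vandermonde determinant shows that it consists of the configurations in which at least $k$ lines have nonzero first coordinate. In both cases, all $\Theta_z$ with $z$ regular are isotopic maps to the same $S_n$-stable variety. Hence $\theta_{\sigma,z}$ is isotopic to $\Theta_z^{-1}\circ\sigma\circ\Theta_z$.
\end{proof}

\begin{thebibliography}{CMR24}

\bibitem[BB73]{BB73} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[BB76]{BB76} A.~Bia\l ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. \textbf{24} (1976).

\bibitem[BO11]{BO11} J.~Brundan and V.~Ostrik, \emph{Cohomology of Spaltenstein varieties}, Transform. Groups \textbf{16} (2011).

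\bibitem[CK08]{CK08} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I: the $\mathfrak{sl}(2)$ case}, Duke Math. J. \textbf{142} (2008).

\bibitem[Cho26]{Cho26} R.~Chou, \emph{Torus equivariant cohomology for the $\Delta$-Springer fiber}, arXiv:2604.27527.

\bibitem[CMR24]{CMR24} R.~Chou, T.~Matsumura and B.~Rhoades, \emph{Equivariant cohomology of Grassmannian spanning lines}, arXiv:2410.02105.

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GG24]{GG24} M.~Gillespie and S.~T. Griffin, \emph{Cocharge and skewing formulas for $\Delta$-Springer modules and the Delta Conjecture}, Int. Math. Res. Not. (2024).

\bibitem[Gri21]{Gri21} S.~T. Griffin, \emph{Ordered set partitions, Garsia--Procesi modules, and rank varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021).

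\bibitem[GLW24]{GLW24} S.~T. Griffin, J.~Levinson and A.~Woo, \emph{Springer fibers and the Delta Conjecture at $t=0$}, Adv. Math. \textbf{439} (2024), arXiv:2109.00639.

\bibitem[HRS18]{HRS18} J.~Haglund, B.~Rhoades and M.~Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture}, Adv. Math. \textbf{329} (2018).

\bibitem[Kam11]{Kam11} J.~Kamnitzer, \emph{The Beilinson--Drinfeld Grassmannian and symplectic knot homology}, arXiv:0811.1730.

\bibitem[LVW24]{LVW24} A.~Lacabanne, P.~Vaz and A.~Wilbert, \emph{Two-row Delta Springer varieties}, arXiv:2407.10792.

\bibitem[\L oj63]{Loj63} S.~\L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'equations aux d\'eriv\'ees partielles, CNRS, Paris, 1963.

\bibitem[MV07]{MV07} I.~Mirkovi\'c and M.~Vybornov, \emph{Quiver varieties and Beilinson--Drinfeld Grassmannians of type A}, arXiv:0712.4160.

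\bibitem[PR19]{PR19} B.~Pawlowski and B.~Rhoades, \emph{A flag variety for the Delta Conjecture}, Trans. Amer. Math. Soc. \textbf{372} (2019), arXiv:1711.08301.

\bibitem[Pra88]{Pra88} P.~Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[Rho21]{Rho21} B.~Rhoades, \emph{Spanning subspace configurations}, Selecta Math. \textbf{27} (2021), arXiv:1903.07579.

\bibitem[Rho22]{Rho22} B.~Rhoades, \emph{Generalizations of the flag variety tied to the Macdonald-theoretic delta operators}, arXiv:2204.03386.

\bibitem[SW22]{SW22} N.~Saunders and A.~Wilbert, \emph{Exotic Springer fibers for orbits corresponding to one-row bipartitions}, Transform. Groups \textbf{27} (2022).

\bibitem[Slo80]{Slo80} P.~Slodowy, \emph{Four lectures on simple groups and singularities}, Rijksuniversiteit Utrecht, 1980.

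\end{thebibliography}

\end{document}
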